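\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{SL_2(\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{A Short Proof that the Kauffman Bracket Skein Module is a Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bullock, Frohman and Kania-Bartoszy\'nska showed that the Kauffman bracket
skein module of $F\times I$ quantizes the $\g$-characters of a compact
oriented surface $F$. A short and complete proof is given. The difficult
point is the linear independence of the trace functions of multicurves. It is
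settled by stretching a hyperbolic structure along the longest multicurve in
a supposed relation. Closed surfaces and surfaces with boundary are treated
together.
\end{abstract}

\section{Introduction}

Curves on a surface $F$ generate two algebras. Stacking them in $F\times I$
leads to the Kauffman bracket skein module, and taking traces along them leads
to the ring of $\g$-characters. Bullock, Frohman and Kania-Bartoszy\'nska
\cite[Theorem 1]{BFK} proved that the first, taken over power series in $h$,
is a quantization of the second. Their theorem makes three assertions. The
module is topologically free, it becomes the ring of characters at $h=0$, and
its commutator is Goldman's Poisson bracket to first order.

The first and third assertions come down to local computations with crossings.
The difficulty lies in the second, which requires the trace functions of
multicurves to be linearly independent. In \cite{BFK} this is imported from two
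other theorems. Bullock \cite{Bu} identified the kernel of the map from skeins
to characters with the nilradical. Przytycki and Sikora showed that there are
no zero divisors; their proof, announced in \cite{PS1} and published in
\cite{PS2}, studies products of multicurves in Dehn--Thurston coordinates.

Other arguments are known. Charles and March\'e \cite{CM} proved the
independence directly when $\chi(F)<0$. They let a torus act on the space of
$SU(2)$-characters and recover the Dehn coordinates of a multicurve from the
Fourier coefficients of its trace function. One can also identify the skein
algebra at $h=0$ with the functions on the character scheme \cite{PS1}, and
then show by commutative algebra that this scheme is reduced, in the manner of
\cite[\S 11]{Si}. When $F$ has boundary there is a leading term argument based
on an ideal triangulation \cite{FG,BW}, which is not available for closed
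surfaces.

The argument offered here needs no coordinates for multicurves, no Fourier
coefficients and no commutative algebra. At a hyperbolic structure, the trace
function of a multicurve of length $\ell$ has size about $e^{\ell/2}$. Given a
linear relation, we first arrange that one multicurve in it is longer than the
others. We then deform the structure so that its length is multiplied by a
large number $\lambda$, while no length is multiplied by more. That term
outgrows the rest, so there was no relation.

The deformation is Thurston's stretch map
\cite[Proposition 2.2, Lemma 3.4 and \S 4]{T1}. Only its easiest case is
needed, and we construct it below. The search for a dominant term is also
common to \cite{CM,PS2,FG,BW}, and it underlies the strict valuations of
March\'e and Simon \cite{MS}, who take the multicurve basis as given. What
appears to be new is the use of a stretch map to produce the dominant term. The
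two local computations are not new, and are included to make the proof
complete. Freeness comes from Kauffman's state sum \cite{Ka}, as in
\cite{Pr,BFK}. The commutator is found by switching one crossing at a time, an
idea from Turaev's work \cite{Tu}. Beyond textbook facts about link diagrams
and hyperbolic surfaces, we use only the classical theorem that invariants of
matrices are generated by traces.

The next section fixes definitions and sign conventions. The third section
proves the theorem. In the last section the absence of zero divisors, on which
the original proof relied, is obtained as a consequence.

\section{Definitions}

A {\bf Poisson algebra} is a commutative $\C$-algebra $X$ with a Lie bracket
$\{\ ,\ \}$ that is a derivation in each variable. A $\C[[h]]$-module is
{\bf topologically free} if it is isomorphic to $V[[h]]$ for some complex
vector space $V$. Such modules carry the $h$-adic topology. A
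{\bf quantization} of $X$ consists of a topologically free $\C[[h]]$-algebra
$K$ and an algebra isomorphism $\Theta:K/hK\to X$ such that
\begin{equation}\label{quant}
\Theta\left(\frac{ab-ba}{h}\right)=\{\Theta(a),\Theta(b)\}
\qquad\text{for all } a,b\in K.
\end{equation}
Here and below $\Theta$ also denotes the composite $K\to K/hK\to X$.

Throughout, $F$ is a compact connected oriented surface, possibly with
boundary. Let $\C\cL$ be the vector space with basis the isotopy classes of
framed links in $F\times I$, the empty link included. Links are drawn as
diagrams in $F$ with the blackboard framing. A crossing of a diagram $L$ has
two smoothings. Arriving along the upper strand, one turns left in $L_0$ and
right in $L_\infty$. Put $t=e^{h/4}$, $A=-t$ and $d=-A^2-A^{-2}$. The
{\bf Kauffman bracket skein module} $K=K(F\times I)$ is the quotient of
$\C\cL[[h]]$ by the closed submodule generated by the relations
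\begin{equation}\label{skein}
L=AL_0+A^{-1}L_\infty,\qquad L\amalg\bigcirc=dL.
\end{equation}
It is an algebra, in which $ab$ is formed by laying $b$ over $a$. We write
$K_0=K/hK$.

The representations $\rho:\pi_1(F)\to\g$ form an affine algebraic set. The
{\bf ring of characters} $X[F]$ consists of the polynomial functions on this
set that are invariant under conjugation. A loop $\gamma$ gives the element
$\tr_\gamma:\rho\mapsto\tr\rho(\gamma)$, which depends only on the unoriented
free homotopy class of $\gamma$. For a link, or any finite collection $L$ of
loops $\gamma_1,\dots,\gamma_r$, set
\[
n_L=\prod_{i=1}^r(-\tr_{\gamma_i}).
\]

Let $\alpha$ and $\beta$ be oriented loops in general position. For
$x\in\alpha\cap\beta$, let $\alpha_x$ and $\beta_x$ be these loops based at
$x$. Put $\sgn(x)=1$ if the tangents to $\alpha$ and $\beta$, in that order,
give the orientation of $F$, and $\sgn(x)=-1$ otherwise. The
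{\bf Goldman bracket} \cite{Go} associated with the form $-\tr(ZW)$ on $sl_2$,
which is the form used in \cite{BFK}, is the Poisson bracket on $X[F]$
satisfying
\begin{equation}\label{goldman}
\{\tr_\alpha,\tr_\beta\}=\frac12\sum_{x\in\alpha\cap\beta}\sgn(x)
\left(\tr_{\alpha_x\beta_x^{-1}}-\tr_{\alpha_x\beta_x}\right).
\end{equation}
Its existence and uniqueness will come out of the proof. The conventions for
$\sgn$ and for stacking have been chosen to match. Reversing either one changes
the sign of one side of (\ref{quant}).

A {\bf multicurve} is an isotopy class of finite, possibly empty, unions of
disjoint simple closed curves in $F$, none of which bounds a disk. From now on
$V$ is the vector space with basis the multicurves.

\section{The Quantization by Way of Stretching}

We first collect the hyperbolic geometry that will be used. Suppose that
$\chi(F)<0$. Hyperbolic structures are understood to have geodesic boundary.
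For such a structure $g$ and a multicurve $C$, let $\ell_g(C)$ be the sum, over
the components of $C$, of the lengths of the closed geodesics homotopic to
them. The {\bf cuffs} of a pants decomposition $\cP$ are its curves, including
the components of $\partial F$. A multicurve {\bf lies on} $\cP$ if it consists
of parallel copies of cuffs, or equivalently if each component is homotopic to
a cuff. Every multicurve lies on some pants decomposition. We need three
standard facts.

\begin{itemize}
\item[(a)] The cuffs of $\cP$ may be taken to be geodesic, and each pair of
pants is then determined by its three boundary lengths. The lengths of the
cuffs are among the Fenchel--Nielsen coordinates. Thus they can be varied
freely, and every $\ell_g(C)$ varies continuously with them \cite{Ab,Bs}.

\item[(b)] In an ideal triangle $\Delta$, three mutually tangent horocycles cut
off three {\bf spikes} and mark a midpoint on each side. Orient the sides
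cyclically, and parametrize each by signed distance $\tau$ from its midpoint.
Given $s=(s_1,s_2,s_3)$, glue two copies of $\Delta$ along their $i$-th sides
by $\tau\mapsto\tau+s_i$, for $i=1,2,3$. If the numbers $s_1+s_2$, $s_2+s_3$
and $s_3+s_1$ are positive, the result is the interior of a hyperbolic pair of
pants $P(s)$ with these boundary lengths, and $P(s)$ is its metric completion
\cite[\S 3.4]{T2}. (The three sums are the distances by which a horocycle fails
to close up around the three vertices.) Solving for $s$, we see from (a) that
every hyperbolic pair of pants is some $P(s)$.

\item[(c)] The holonomy of $g$ lifts to a representation
$\rho_g:\pi_1(F)\to SL_2(\R)$ \cite{Cu}. Any lift satisfies
$|\tr\rho_g(\gamma)|=2\cosh(\ell_g(\gamma)/2)$.
\end{itemize}
If $C$ has $|C|$ components, then (c) gives
\begin{equation}\label{size}
e^{\ell_g(C)/2}\ \le\ |n_C(\rho_g)|\ \le\ 2^{|C|}\,e^{\ell_g(C)/2}.
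\end{equation}

\begin{prop}[Thurston]\label{stretch}
Let $g$ be a hyperbolic structure on $F$, let $\cP$ be a pants decomposition,
and let $\lambda>1$. There is a hyperbolic structure $g_\lambda$ such that
\[
\ell_{g_\lambda}(C)\le\lambda\,\ell_g(C)
\]
for every multicurve $C$, with equality exactly when $C$ lies on $\cP$.
\end{prop}

\begin{proof}
A spike of $\Delta$ has coordinates $u\ge0$ and $0\le x\le1$, in which the
metric is $du^2+e^{-2u}dx^2$. Map $\Delta$ to itself by
$(u,x)\mapsto(\lambda u,x)$ on each spike and by the identity elsewhere. On a
spike the metric pulls back to $\lambda^2du^2+e^{-2\lambda u}dx^2$. So lengths
are multiplied by $\lambda$ along the geodesic rays $x=\text{const}$, and by
less than $\lambda$ in every other direction.

On each side this map is $\tau\mapsto\lambda\tau$. Applied to both triangles,
it therefore gives a $\lambda$-Lipschitz homeomorphism from the interior of
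$P(s)$ to the interior of $P(\lambda s)$. This extends to the completions. The
extension sends each boundary circle, with degree one, to a circle $\lambda$
times as long. Being $\lambda$-Lipschitz, it must multiply arc length on that
circle by exactly $\lambda$. In particular it is a homeomorphism.

Cut $(F,g)$ along the geodesic cuffs, and use these homeomorphisms to replace
each piece $P(s)$ by $P(\lambda s)$. Arc length has been multiplied by
$\lambda$ on both sides of every cut. Hence the pieces fit together into a
hyperbolic structure $g_\lambda$ on $F$. The cuffs are still geodesic and are
$\lambda$ times as long, and no curve has grown by a larger factor.

A simple closed geodesic of $g$ other than a cuff enters the interior of some
pair of pants. It is never tangent to a ray $x=\text{const}$, since those rays
are geodesics that do not close up. Therefore it grows by a factor less than
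$\lambda$.
\end{proof}

The next proposition is the heart of the matter.

\begin{prop}\label{indep}
For every $F$, the functions $n_C$ of the multicurves $C$ are linearly
independent in $X[F]$.
\end{prop}

\begin{proof}
Suppose that $\sum_{C\in\cF}a_Cn_C=0$, where $\cF$ is finite and nonempty and
every $a_C$ is nonzero.

Assume first that $\chi(F)<0$. Take any hyperbolic structure, a longest member
$C_1$ of $\cF$, and a pants decomposition $\cP$ on which $C_1$ lies. Apply
Proposition \ref{stretch} with $\lambda=2$. Now $C_1$ is strictly longer than
every member of $\cF$ that does not lie on $\cP$. By (a) we can keep these
inequalities while perturbing the lengths of the cuffs to be linearly
independent over $\Q$. Distinct multicurves on $\cP$ then have distinct
lengths. In the resulting structure $g$, the set $\cF$ thus has a unique
longest member $C_0$, and $C_0$ lies on $\cP$.

Apply Proposition \ref{stretch} to $g$ and $\cP$, and evaluate the relation at
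$\rho_{g_\lambda}$. By (\ref{size}),
\[
|a_{C_0}|\,e^{\lambda\ell_g(C_0)/2}\ \le
\sum_{C\in\cF,\ C\ne C_0}2^{|C|}\,|a_C|\,e^{\lambda\ell_g(C)/2}.
\]
This is false for large $\lambda$.

Four surfaces remain. On the sphere and the disk the only multicurve is empty,
and $n_\emptyset=1$. For the annulus and the torus, $\pi_1(F)=\Z^r$ with $r=1$
or $2$. A multicurve $C$ consists of $k\ge0$ copies of a primitive class $v$,
and is determined by $\pm kv$. On the representations
$w\mapsto\operatorname{diag}(z^w,z^{-w})$, where $z\in(\C^*)^r$, the function
$n_C$ is the Laurent polynomial $(-z^v-z^{-v})^k$. Choose $C\in\cF$ with $kv$
of greatest Euclidean length. The monomial $z^{kv}$ occurs in no other term of
the relation, again a contradiction.
\end{proof}

We turn to the skein module. A multicurve is a diagram without crossings, so
there is a natural map $j:V[[h]]\to K$.

\begin{prop}\label{free}
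The map $j$ is an isomorphism of $\C[[h]]$-modules.
\end{prop}

\begin{proof}
Given a diagram $D$, expand all of its crossings by (\ref{skein}), and replace
each circle that bounds a disk by a factor $d$. Call the result
$\langle D\rangle\in V[[h]]$. Diagrams of the same framed link differ by
isotopy, the second and third Reidemeister moves, and cancellation of a pair of
opposite curls.

In the second move, one of the four smoothings is the uncrossed picture, with
coefficient $1$. The other three contribute $A^2+A^{-2}+d=0$ times a single
diagram. For the third move, smooth the crossing of the two lower strands, and
slide the top strand across each smoothing by the second move. Opposite curls
contribute the factors $Ad+A^{-1}=-A^3$ and $A^{-1}d+A=-A^{-3}$, whose product
is $1$.

Thus $\langle\ \rangle$ is an invariant of framed links. It extends to a
continuous $\C[[h]]$-linear map $\C\cL[[h]]\to V[[h]]$ that respects
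(\ref{skein}), and so descends to $K$. We have $\langle j(C)\rangle=C$ for
every multicurve and $j\langle L\rangle=L$ for every link. By linearity and
continuity the two maps are inverse.
\end{proof}

\begin{prop}\label{iso}
The rule $\Theta(L)=n_L$ defines an algebra isomorphism $\Theta:K_0\to X[F]$.
The functions $\tr_\gamma$ generate $X[F]$.
\end{prop}

\begin{proof}
At $h=0$ the relations (\ref{skein}) read $L+L_0+L_\infty=0$ and
$L\amalg\bigcirc=-2L$. The functions $n_L$ satisfy the second because the
identity matrix has trace $2$. They satisfy the first, whether the crossing
involves one component or two, because
\[
\tr(Y)\tr(Z)=\tr(YZ)+\tr(YZ^{-1})\qquad\text{for }Y,Z\in\g.
\]
So $\Theta$ is well defined, and it is clearly multiplicative. The multicurves
span $K_0$, so $\Theta$ is injective by Proposition \ref{indep}.

An element of $X[F]$ is the restriction of a polynomial in the entries of the
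matrices assigned to a finite set of generators of $\pi_1(F)$. Average this
polynomial over conjugation by $SU(2)$. Its restriction does not change, and it
becomes invariant under $SU(2)$, hence under the Zariski closure $\g$. A
polynomial in several matrices that is invariant under simultaneous conjugation
is a polynomial in traces of products of those matrices
\cite[Theorem 1.3]{Pc}. Hence the $\tr_\gamma$ generate $X[F]$. Every loop is
homotopic to the projection of a knot, so $\Theta$ is onto.
\end{proof}

Only the commutator is left.

\begin{prop}\label{bracket}
There is a unique Poisson bracket on $X[F]$ satisfying (\ref{goldman}), and
(\ref{quant}) holds for it.
\end{prop}

\begin{proof}
By Propositions \ref{free} and \ref{iso}, multiplication by $h$ is injective on
$K$, and $K_0$ is commutative. So the left side of (\ref{quant}) is defined,
and depends only on $\Theta(a)$ and $\Theta(b)$. Use it to define a bracket on
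$X[F]$. Antisymmetry and the identities of Jacobi and Leibniz are inherited
from the commutator. A Poisson bracket is determined by its values on
generators, so it suffices to verify (\ref{goldman}).

If $L'$ is obtained from $L$ by switching a crossing, then (\ref{skein}) gives
\[
L-L'=(t-t^{-1})(L_\infty-L_0),\qquad\text{where }\ t-t^{-1}=\frac h2+O(h^3).
\]
Let $a$ and $b$ be knots that project to $\alpha$ and $\beta$. Pass from $ab$
to $ba$ by switching the crossings at $\alpha\cap\beta$ one at a time. Since
$\Theta$ does not distinguish overcrossings from undercrossings,
\[
\{\tr_\alpha,\tr_\beta\}=\Theta\left(\frac{ab-ba}{h}\right)
=\frac12\sum_{x\in\alpha\cap\beta}
\left(n_{(ab)_{x,\infty}}-n_{(ab)_{x,0}}\right),
\]
where the subscripts indicate the smoothings of $ab$ at $x$ alone. The upper
strand at $x$ is $\beta$. If $\sgn(x)=1$, a right turn from $\beta$ follows
$\alpha$ forward and a left turn follows it backward. The term at $x$ is then
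$-\tr_{\alpha_x\beta_x}+\tr_{\alpha_x\beta_x^{-1}}$. If $\sgn(x)=-1$, the two
turns exchange roles. This is (\ref{goldman}).
\end{proof}

Propositions \ref{free}, \ref{iso} and \ref{bracket} are the three conditions
in the definition of a quantization. Together they give Theorem 1 of
\cite{BFK}.

\begin{theorem}
For every compact connected oriented surface $F$, with or without boundary, the
pair $(K(F\times I),\Theta)$ is a quantization of $X[F]$ with the Goldman
bracket.
\end{theorem}

\section{Applications}

The proof of Proposition \ref{indep} uses few representations. When $\chi(F)<0$
it needs just one lift, chosen at will, of the holonomy of each hyperbolic
structure. This observation recovers the irreducibility of the character
variety \cite{RBC}, and the theorem of Przytycki and Sikora \cite{PS2} for the
coefficient ring used here.

\begin{cor}
The algebras $X[F]$, $K_0$ and $K$ have no zero divisors.
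\end{cor}

\begin{proof}
Suppose that $\chi(F)<0$. Teichm\"uller space is a cell on which the length
functions are real analytic \cite{Ab}. Since it is simply connected, the lifts
$\rho_g$ can be chosen continuously. By (c), each $n_C(\rho_g)$ is then a real
analytic function of $g$. These functions are linearly independent by the proof
of Proposition \ref{indep}. As the $n_C$ span $X[F]$, this embeds $X[F]$ in the
ring of analytic functions on a connected manifold, which has no zero divisors.
When $\chi(F)\ge0$, the diagonal representations embed $X[F]$ in a ring of
Laurent polynomials in the same way. This settles $X[F]\cong K_0$.

By Proposition \ref{free}, two nonzero elements of $K$ can be written as $h^pa$
and $h^qb$ with $\Theta(a)\ne0$ and $\Theta(b)\ne0$. Then $\Theta(ab)\ne0$, so
their product $h^{p+q}ab$ is not zero.
\end{proof}

\end{document}
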